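\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Eg}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\modn}{mod}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\gldim}{gldim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Db}{\mathcal{D}^b}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Lo}{\otimes^{\mathbb{L}}}
\newcommand{\tL}{\widetilde{\Lambda}}

\numberwithin{equation}{section}

\begin{document}

\title[Self-injective preprojective algebras]{Self-injective preprojective algebras of algebras which are not $d$-representation finite}
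\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Iyama and Oppermann showed that the $(d+1)$-preprojective algebra of a $d$-representation finite algebra is self-injective. They proved the converse for $d=2$ and asked whether it holds for larger $d$. We show that it fails for every $d\geq 3$, in every characteristic. The counterexamples come from a gluing which corresponds to the tensor product of preprojective algebras. We also determine how much has to be added to self-injectivity to recover $d$-representation finiteness. It suffices that the negative extensions in the associated cluster tilting subcategory vanish in the first $\lfloor (d-1)/2\rfloor$ degrees, and this bound is sharp for all $d$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A hereditary algebra is representation finite exactly when its preprojective algebra is finite dimensional, and the preprojective algebra is then self-injective. Both notions have analogues in the higher Auslander--Reiten theory of \cite{Iya07, Iya11}. An algebra $\Lambda$ with $\gldim\Lambda\leq d$ is called $d$-representation finite if it has a $d$-cluster tilting module \cite{IO11}. Its $(d+1)$-preprojective algebra is the tensor algebra
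\begin{equation*}
\Pi(\Lambda)=T_\Lambda\Ext^d_\Lambda(D\Lambda,\Lambda).
\end{equation*}

Iyama and Oppermann \cite{IO13} proved that $\Pi(\Lambda)$ is finite dimensional and self-injective if $\Lambda$ is $d$-representation finite. For $d=2$ they proved the converse. This equivalence is the basis of the description of $2$-representation finite algebras by self-injective quivers with potential \cite{HI11b}. For general $d$ they obtained the converse under an extra hypothesis, called the vosnex property. It says that the $d$-cluster tilting subcategory $\U(\Lambda)\subseteq\Db(\Lambda)$ generated by $\Lambda$ has no extensions in degrees $-1,\ldots,-(d-2)$. They asked whether this hypothesis can be dropped \cite[Question 3.9]{IO13}:
\begin{quote}
Let $d\geq 3$ and $\gldim\Lambda\leq d$. If $\Pi(\Lambda)$ is finite dimensional and self-injective, must $\Lambda$ be $d$-representation finite?
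\end{quote}

The question is related to a recent method for finding cluster tilting subcategories. Following Vaso's criterion for representation-directed algebras \cite{Vas19}, Xing \cite{Xin26} introduced partial $d$-cluster tilting subcategories. Their central axiom is that $\tau_d$ and $\tau_d^{-1}$ give inverse bijections between the non-projective and the non-injective indecomposable objects. Xing shows that the axioms are preserved by gluing two algebras along a sink and a source. Combining this with the orbit construction of \cite{DI20}, Xing classifies the $nd\Z$-cluster tilting subcategories of non-self-injective $d$-Nakayama algebras for $n>1$. Self-injectivity of $\Pi(\Lambda)$ produces exactly such a bijection, see Proposition \ref{prop_bijection}, but it says nothing directly about rigidity.

In this paper we answer the question of Iyama and Oppermann negatively for every $d\geq3$. Our strategy resembles that of \cite{Xin26}: glue algebras so that the $\tau_d$-orbits can be read off from the pieces, and then pass to an orbit category. The sink-source gluing itself preserves cluster tilting, so we need a different gluing, which keeps the bijection and loses rigidity. For suitable algebras $A_1$ and $A_2$ of global dimensions $d_1$ and $d_2$, we glue two copies of $A_1\otimes A_2$ along a bimodule. We call the result the join $A_1*A_2$. It has global dimension $d_1+d_2+1$, and Theorem \ref{thm_join} gives an equivalence
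\begin{equation*}
\modn^{\Z}\Pi(A_1*A_2)\simeq\modn^{\Z}\bigl(\Pi(A_1)\otimes\Pi(A_2)\bigr).
\end{equation*}
Thus self-injectivity passes to the join. On the other hand, the join inherits negative extensions in degrees $-d_1$ and $-d_2$.

This leads to a classification. Let $v(\Lambda)$ be the least $i>0$ such that $\U(\Lambda)$ has a non-zero extension in degree $-i$. Theorem \ref{thm_classification} states that, among the algebras of global dimension $d\geq 2$ with finite dimensional self-injective preprojective algebra, the values of $v(\Lambda)$ are exactly
\begin{equation*}
1,\ 2,\ \ldots,\ \Bigl\lfloor\frac{d-1}{2}\Bigr\rfloor\quad\text{and}\quad d.
\end{equation*}
The value $d$ characterizes the $d$-representation finite algebras. So the vosnex property can be cut to about half of its range, and no further.

The other conclusions of \cite{IO13} fail as well. By Theorem \ref{thm_existence}, a self-injective $(d+1)$-preprojective algebra can have any complexity between $2$ and $(d+1)/2$. Such an algebra is not stably $(d+1)$-Calabi--Yau and has no cluster tilting module. The smallest of our examples has $d=3$ and $18$ simple modules, see Example \ref{ex_smallest}.

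The ingredients of the join have precedents. It is the Beilinson algebra, in the sense of Minamoto--Mori \cite{MM11}, of a tensor product of Keller's Calabi--Yau completions \cite{Kel11}. It can also be viewed as a split non-commutative $\mathbb{P}^1$-bundle, compare \cite{VdB12}. The square root of the Auslander--Reiten translation which appears in the proof is a reflection functor; such roots and their Calabi--Yau completions were studied in general by Hanihara \cite{Han24}. We give direct proofs of everything we need about the join.

\section{Preliminaries}

\subsection{Notations and conventions}

The base field $\Bbbk$ is algebraically closed of any characteristic. We write $\otimes=\otimes_\Bbbk$ and $D=\Hom_\Bbbk(-,\Bbbk)$. Apart from preprojective algebras, orbit algebras and dg algebras, all algebras are basic and finite dimensional. Modules are right modules. For a graded algebra $R$, the categories of finitely generated graded modules and graded projective modules are $\modn^\Z R$ and $\proj^\Z R$. In a triangulated category we put $\Hom^*(X,Y)=\bigoplus_{i\in\Z}\Hom(X,Y[i])$.

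For a finite dimensional algebra $R$, let $b_i(R)$ be the total number of indecomposable summands in the $i$-th terms of the minimal projective resolutions of the simple modules. We say that $R$ has \emph{growth} $c\geq1$ if there are real numbers $\alpha,\beta>0$ with
\begin{equation*}
\alpha(i+1)^{c-1}\leq b_i(R)\leq\beta(i+1)^{c-1}\quad\text{for all } i\geq0.
\end{equation*}
In this case $R$ has complexity $c$.

\subsection{Higher preprojective algebras}

Let $d\geq1$ and $\gldim\Lambda\leq d$. The Serre functor of $\Db(\Lambda)$ is $\nu=-\Lo_\Lambda D\Lambda$, and we put $\nu_d=\nu\circ[-d]$. The inverse of $\nu_d$ is the derived tensor product with $\RHom_\Lambda(D\Lambda,\Lambda)[d]$, which has no cohomology in positive degrees. Hence $\nu_d^{-r}\Lambda$ has no cohomology in positive degrees for $r\geq0$, and
\begin{equation*}
\Pi(\Lambda)\cong\bigoplus_{r\geq0}\Hom_{\Db(\Lambda)}(\Lambda,\nu_d^{-r}\Lambda)
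\end{equation*}
as graded algebras. Writing $\Pi_1=\Ext^d_\Lambda(D\Lambda,\Lambda)$, we have
\begin{equation*}
\tau_d^{-1}\cong-\otimes_\Lambda\Pi_1\quad\text{and}\quad\tau_d\cong\Hom_\Lambda(\Pi_1,-)
\end{equation*}
on $\modn\Lambda$. For $r>0$ and $i\geq0$, Serre duality gives
\begin{equation}\label{eq_backwards}
\Hom(\Lambda,\nu_d^{r}\Lambda[-i])\cong DH^{d+i}(\nu_d^{-(r-1)}\Lambda)=0.
\end{equation}
Let
\begin{equation*}
\U(\Lambda)=\add\{\nu_d^r\Lambda\mid r\in\Z\}\subseteq\Db(\Lambda).
\end{equation*}
We will use the following results.

\begin{Thm}[\cite{Iya11, IO13}]\label{thm_IO}
Assume $\gldim\Lambda\leq d$.
\begin{itemize}
\item[(a)] If $\Pi(\Lambda)$ is finite dimensional, then $\U=\U(\Lambda)$ is $d$-cluster tilting in $\Db(\Lambda)$. In particular,
\begin{equation*}
\U=\{Z\in\Db(\Lambda)\mid\Hom(\U,Z[i])=0\text{ for }0<i<d\}.
\end{equation*}
\item[(b)] The algebra $\Lambda$ is $d$-representation finite if and only if $\Pi(\Lambda)$ is finite dimensional and $D\Lambda\in\U(\Lambda)$.
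\item[(c)] If $\Lambda$ is $d$-representation finite, then $\U(\Lambda)[d]=\U(\Lambda)$, the algebra $\Pi(\Lambda)$ is self-injective, and its stable module category is $(d+1)$-Calabi--Yau.
\end{itemize}
\end{Thm}

If a self-injective algebra $R$ is stably $(d+1)$-Calabi--Yau, then $\Omega^{-(d+2)}$ agrees with the Nakayama functor on the stable category. So it permutes the non-projective simple modules, and the numbers $b_i(R)$ are bounded. Thus $\Pi(\Lambda)$ has growth $1$ if $\Lambda$ is $d$-representation finite and not semisimple.

\begin{Def}
For $\gldim\Lambda\leq d$, we set
\begin{equation*}
v(\Lambda)=\inf\{i>0\mid H^{-i}(\nu_d^{-r}\Lambda)\neq0\text{ for some }r\geq0\}.
\end{equation*}
\end{Def}

By \eqref{eq_backwards}, $v(\Lambda)$ is the least $i>0$ with $\Hom(\U(\Lambda),\U(\Lambda)[-i])\neq0$. The vosnex property means $v(\Lambda)\geq d-1$. By Theorem \ref{thm_IO} (a) and (c),
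\begin{equation}\label{eq_v_RF}
v(\Lambda)=d\quad\text{if $\Lambda$ is $d$-representation finite.}
\end{equation}

The next proposition shows that self-injectivity yields two of the axioms of a partial $d$-cluster tilting subcategory in the sense of \cite{Xin26}.

\begin{Prop}\label{prop_bijection}
Assume that $\Pi(\Lambda)$ is finite dimensional and self-injective, and let $\mathcal{M}=\add\{\tau_d^{-r}\Lambda\mid r\geq0\}$. Then $\Lambda, D\Lambda\in\mathcal{M}$. Moreover, $\tau_d$ and $\tau_d^{-1}$ give inverse bijections between the indecomposable non-projective and the indecomposable non-injective modules in $\mathcal{M}$.
\end{Prop}

\begin{proof}
A graded $\Pi(\Lambda)$-module is a sequence of $\Lambda$-modules $Y_r$ with maps $\tau_d^{-1}Y_r\to Y_{r+1}$, or equivalently $Y_r\to\tau_dY_{r+1}$. Up to shift, the indecomposable projective ones are the sequences $(P,\tau_d^{-1}P,\ldots)$, and the indecomposable injective ones are the sequences $(\ldots,\tau_dI,I)$. Here $P$ and $I$ are indecomposable projective and injective $\Lambda$-modules.

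By assumption these two lists coincide. Let $(Y_0,\ldots,Y_m)$ be a member, with $Y_0$ and $Y_m$ non-zero. Then $Y_0$ is projective and $Y_m$ is injective. For $0\leq r<m$, both structure maps between $Y_r$ and $Y_{r+1}$ are invertible. Hence $Y_r$ is not injective, $Y_{r+1}$ is not projective, and $\End(Y_r)\cong\End(Y_{r+1})$ by adjunction. So all $Y_r$ are indecomposable, and the statement follows.
\end{proof}

\subsection{The orbit construction}

Let $F$ be an autoequivalence of $\Db(\Lambda)$ and let $P$ be an object. The orbit algebra $R=\bigoplus_{r\in\Z}\Hom(P,F^rP)$ is graded, and the functor $\bigoplus_r\Hom(P,F^r-)$ gives an equivalence
\begin{equation}\label{eq_orbit}
\add\{F^rP\mid r\in\Z\}\simeq\proj^\Z R.
\end{equation}
In particular, \eqref{eq_backwards} implies
\begin{equation}\label{eq_U_proj}
\U(\Lambda)\simeq\proj^\Z\Pi(\Lambda).
\end{equation}
The same category can thus give different algebras for different choices of $F$ and $P$. We record what such algebras have in common.

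\begin{Lem}\label{lem_orbit}
Let $R$ and $R'$ be finite dimensional graded algebras.
\begin{itemize}
\item[(a)] Assume $\proj^\Z R\simeq\proj^\Z R'$. Then $\modn^\Z R\simeq\modn^\Z R'$. Moreover, $R$ is self-injective if and only if $R'$ is, and $R$ has growth $c$ if and only if $R'$ does.
\item[(b)] If $R$ and $R'$ are self-injective, then so is $R\otimes R'$. If they have growth $c$ and $c'$, then $R\otimes R'$ has growth $c+c'$.
\end{itemize}
\end{Lem}

\begin{proof}
(a) The category $\modn^\Z R$ consists of the finitely presented functors on $\proj^\Z R$, which gives the equivalence. Simple, projective and injective $R$-modules are gradable. Forgetting the grading preserves and reflects these three properties, and it preserves projective covers \cite{GG82}. Hence self-injectivity is determined by $\modn^\Z R$, and so is the set of sequences of Betti numbers of the simple modules. The sequences $b_i(R)$ and $b_i(R')$ are therefore sums over the same finite set of sequences, with possibly different positive multiplicities. So they have the same growth.

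(b) The first claim follows from $D(R\otimes R')\cong DR\otimes DR'$. The simple $R\otimes R'$-modules are the tensor products of simple modules, and a tensor product of minimal resolutions is minimal. Thus $b_i(R\otimes R')=\sum_{j=0}^ib_j(R)b_{i-j}(R')$, which gives the second claim.
\end{proof}

\subsection{The join}\label{sec_join}

In this subsection $A_1$ and $A_2$ are algebras with $\gldim A_i=d_i\geq1$. We assume that
\begin{equation}\label{eq_assumption}
\nu_{d_i}^{-1}A_i\in\modn A_i\quad\text{for } i=1,2.
\end{equation}
Put $B=A_1\otimes A_2$ and $d=d_1+d_2+1$.

\begin{Def}
The \emph{join} of $A_1$ and $A_2$ is the algebra
\begin{equation*}
A_1*A_2=\begin{pmatrix}B&\bigl(\Ext^{d_1}_{A_1}(DA_1,A_1)\otimes A_2\bigr)\oplus\bigl(A_1\otimes\Ext^{d_2}_{A_2}(DA_2,A_2)\bigr)\\ 0&B\end{pmatrix}.
\end{equation*}
\end{Def}

Write $\Lambda=A_1*A_2$. It has finite global dimension, being a triangular matrix algebra whose diagonal entries have finite global dimension. If $A_1$ and $A_2$ are connected with acyclic quivers, then the same is true for $\Lambda$.

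To compute the powers of $\nu_d$ we use a dg model of $\Lambda$. Choose a bounded complex $X_i$ of finitely generated projective $A_i$-bimodules, concentrated in non-positive degrees, which represents $\RHom_{A_i}(DA_i,A_i)[d_i]$. Its $a$-th tensor power $X_i^a$ over $A_i$ represents $\nu_{d_i}^{-a}A_i$. Consider the dg algebra
\begin{equation*}
\Sigma=T_{A_1}(X_1)\otimes T_{A_2}(X_2)=\bigoplus_{r\geq0}\Sigma_r,\qquad
\Sigma_r=\bigoplus_{a+b=r}X_1^a\otimes X_2^b,
\end{equation*}
and put $\Sigma_{-1}=0$. Each $\Sigma_r$ is a bounded complex in non-positive degrees whose terms are projective over $B=\Sigma_0$ on either side. We have
\begin{equation}\label{eq_H0}
H^0(\Sigma)\cong\Pi(A_1)\otimes\Pi(A_2)
\end{equation}
as graded algebras. We single out the complexes
\begin{equation*}
V_1=X_1\otimes A_2,\qquad V_2=A_1\otimes X_2,\qquad V=V_1\oplus V_2=\Sigma_1,\qquad W=X_1\otimes X_2.
\end{equation*}
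Tensoring with $V_1$, $V_2$ or $W$ is an autoequivalence of $\Db(B)$, and
\begin{equation}\label{eq_W}
\nu_B(W)\cong B[d-1].
\end{equation}
Multiplication in $\Sigma$ gives isomorphisms $m_{12}\colon V_1\otimes_BV_2\to W$ and $m_{21}\colon V_2\otimes_BV_1\to W$. Let
\begin{equation*}
\kappa=m_{12}^{-1}-m_{21}^{-1}\colon W\longrightarrow V\otimes_BV.
\end{equation*}

By \eqref{eq_assumption}, the projection
\begin{equation*}
\tL=\begin{pmatrix}B&V\\0&B\end{pmatrix}\longrightarrow\Lambda
\end{equation*}
is a quasi-isomorphism of dg algebras. We use it to identify $\Db(\Lambda)$ with the category of perfect dg $\tL$-modules. A dg $\tL$-module is a row $Y=(Y_1\ \ Y_2)$ of complexes of $B$-modules together with a map $Y_1\otimes_BV\to Y_2$. For $r\geq-1$, the row
\begin{equation*}
E_r=(\Sigma_r\ \ \Sigma_{r+1})
\end{equation*}
is a dg $B$-$\tL$-bimodule, and $\tL=E_0\oplus E_{-1}$. For $Z\in\Db(B)$ we have the adjunctions
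\begin{equation}\label{eq_adjunction}
\begin{aligned}
\RHom(Z\Lo_BE_0,Y)&\cong\RHom_B(Z,Y_1),\\
\RHom(Z\Lo_BE_{-1},Y)&\cong\RHom_B(Z,Y_2).
\end{aligned}
\end{equation}

\begin{Lem}\label{lem_koszul}
For $r\geq0$, the map $\kappa$ and the multiplication of $\Sigma$ give an exact sequence of dg $B$-$\tL$-bimodules
\begin{equation}\label{eq_koszul}
0\longrightarrow W\otimes_BE_{r-1}\longrightarrow V\otimes_BE_r\longrightarrow E_{r+1}\longrightarrow0.
\end{equation}
\end{Lem}

\begin{proof}
It suffices to show that
\begin{equation*}
0\longrightarrow W\otimes_B\Sigma_{r-1}\longrightarrow V\otimes_B\Sigma_r\longrightarrow\Sigma_{r+1}\longrightarrow0
\end{equation*}
is exact for all $r\geq0$. This sequence is a direct sum of sequences ending in the complexes $C=X_1^a\otimes X_2^b$ with $a+b=r+1$. If $a=0$ or $b=0$, then the first term is zero and the second map is invertible. Otherwise multiplication identifies the sequence with
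\begin{equation*}
0\longrightarrow C\xrightarrow{(1,-1)}C\oplus C\xrightarrow{(1,1)}C\longrightarrow0.\qedhere
\end{equation*}
\end{proof}

For $r=0$ we obtain a triangle
\begin{equation}\label{eq_triangle}
W\otimes_BE_{-1}\longrightarrow V\otimes_BE_0\longrightarrow E_1\xrightarrow{\ \delta\ }W\otimes_BE_{-1}[1],
\end{equation}
in which all maps commute with the left action of $B$.

\begin{Lem}\label{lem_hom}
For $Z\in\Db(B)$ we have
\begin{equation*}
\RHom(E_1,Z\Lo_BE_0)=0\quad\text{and}\quad\RHom(E_1,Z\Lo_BE_{-1})\cong\RHom_B(W,Z)[-1].
\end{equation*}
\end{Lem}

\begin{proof}
By \eqref{eq_adjunction} and \eqref{eq_triangle}, there is a triangle
\begin{equation*}
\RHom(E_1,Y)\longrightarrow\RHom_B(V,Y_1)\longrightarrow\RHom_B(W,Y_2)\longrightarrow
\end{equation*}
for every $Y$. Taking $Y=(0\ \ Z)$ gives the second formula.

Now take $Y=(Z\ \ Z\otimes_BV)$. The second map of the triangle is $\varphi\mapsto(\varphi\otimes_BV)\circ\kappa$. Up to a sign, it is the direct sum of the two maps
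\begin{align*}
-\otimes_BV_2&\colon\RHom_B(V_1,Z)\longrightarrow\RHom_B(V_1\otimes_BV_2,Z\otimes_BV_2),\\
-\otimes_BV_1&\colon\RHom_B(V_2,Z)\longrightarrow\RHom_B(V_2\otimes_BV_1,Z\otimes_BV_1).
\end{align*}
Both are invertible, since tensoring with $V_1$ or $V_2$ is an autoequivalence. This gives the first formula.
\end{proof}

Matrix multiplication makes
\begin{equation*}
N=\begin{pmatrix}\Sigma_1&\Sigma_2\\ \Sigma_0&\Sigma_1\end{pmatrix}
\end{equation*}
a dg $\tL$-bimodule, with rows $E_1$ and $E_0$. Let $G=-\Lo_{\tL}N$.

\begin{Prop}\label{prop_root}
The following statements hold.
\begin{itemize}
\item[(a)] The functor $G$ is an autoequivalence of $\Db(\Lambda)$.
\item[(b)] There are isomorphisms $GE_r\cong E_{r+1}$ for $r\geq-1$, which commute with left multiplication by $\Sigma$.
\item[(c)] We have $\nu_d^{-1}E_{-1}\cong E_1$.
\end{itemize}
\end{Prop}

\begin{proof}
(a) By d\'evissage \cite{Kel94}, $G$ is fully faithful if left multiplication induces a bijection $H^*(\tL)\to\Hom^*(N,N)$. We check the four matrix entries. By \eqref{eq_adjunction}, left multiplication gives
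\begin{equation*}
B\cong\Hom^*(E_0,E_0)\quad\text{and}\quad H^*(V)\cong\Hom^*(E_0,E_1).
\end{equation*}
By Lemma \ref{lem_hom}, $\Hom^*(E_1,E_0)=0$. For the last entry, note that
\begin{equation*}
\Hom^*(E_1,V\otimes_BE_0)=0=\Hom^*(V\otimes_BE_0,W\otimes_BE_{-1})
\end{equation*}
by Lemma \ref{lem_hom} and \eqref{eq_adjunction}. Hence composition with $\delta$ gives bijections
\begin{equation*}
\Hom^*(E_1,E_1)\longrightarrow\Hom^*(E_1,W\otimes_BE_{-1}[1])\longleftarrow\Hom^*_B(W,W).
\end{equation*}
They match left multiplication by $b\in B$ on $E_1$ with left multiplication by $b$ on $W$. Since $B\to\Hom^*_B(W,W)$ is bijective, so is $B\to\Hom^*(E_1,E_1)$.

The essential image of $G$ is therefore a thick subcategory which contains $E_0$ and $E_1$. It contains $V\otimes_BE_0$, and hence $W\otimes_BE_{-1}$ by \eqref{eq_triangle}. As $W$ generates $\Db(B)$, it contains $E_{-1}$. So $G$ is dense.

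(b) Choose a cofibrant resolution $N'\to N$ of the bimodule $N$. Matrix multiplication gives maps
\begin{equation*}
\mu_r\colon E_r\otimes_{\tL}N'\longrightarrow E_{r+1},
\end{equation*}
which commute with left multiplication by $\Sigma$. They are quasi-isomorphisms for $r=-1,0$, because $E_{-1}$ and $E_0$ are the rows of $\tL$. The sequence \eqref{eq_koszul} stays exact after tensoring with $N'$. The maps $W\otimes_B\mu_{r-1}$, $V\otimes_B\mu_r$ and $\mu_{r+1}$ form a morphism from the resulting sequence to the sequence \eqref{eq_koszul} for $r+1$. Tensoring with $V$ or $W$ preserves quasi-isomorphisms. By induction, every $\mu_r$ is a quasi-isomorphism.

(c) Write $\nu E_1=D\RHom(E_1,\tL)=(Y_1\ \ Y_2)$. By Lemma \ref{lem_hom} and \eqref{eq_W}, we have
\begin{equation*}
Y_1=D\RHom(E_1,E_0)=0
\end{equation*}
and
\begin{equation*}
Y_2=D\RHom(E_1,E_{-1})\cong D\RHom_B(W,B)[1]\cong B[d]
\end{equation*}
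in $\Db(B)$. Thus $\nu E_1\cong(0\ \ B)[d]=E_{-1}[d]$.
\end{proof}

We can now read off the $\nu_d$-orbit of the join from its pieces.

\begin{Thm}\label{thm_join}
Let $\Lambda=A_1*A_2$ and $d=d_1+d_2+1$.
\begin{itemize}
\item[(a)] We have $\gldim\Lambda=d$, and $\nu_d^{-r}\Lambda\cong E_{2r-1}\oplus E_{2r}$ for $r\geq0$. In particular,
\begin{equation}\label{eq_cohomology}
H^*(\nu_d^{-r}\Lambda)\cong H^*(\Sigma_{2r-1})\oplus H^*(\Sigma_{2r})^{\oplus2}\oplus H^*(\Sigma_{2r+1}).
\end{equation}
\item[(b)] We have $\proj^\Z\Pi(\Lambda)\simeq\proj^\Z\bigl(\Pi(A_1)\otimes\Pi(A_2)\bigr)$.
\item[(c)] If $\Pi(A_1)$ and $\Pi(A_2)$ are finite dimensional and self-injective, then so is $\Pi(\Lambda)$. If in addition they have growth $c_1$ and $c_2$, then $\Pi(\Lambda)$ has growth $c_1+c_2$.
\item[(d)] We have $v(\Lambda)=\min\{v(A_1),v(A_2)\}$.
\item[(e)] Let $t\geq1$. If $\nu_{d_i}^{-r}A_i$ is a module for $0\leq r<2t$ and $i=1,2$, then $\nu_d^{-r}\Lambda$ is a module for $0\leq r<t$.
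\end{itemize}
\end{Thm}

\begin{proof}
Put $P=E_{-1}$. By Proposition \ref{prop_root}, we have $G^rP\cong E_{r-1}$ for $r\geq0$ and $\nu_d^{-1}P\cong G^2P$. An autoequivalence commutes with the Serre functor, so
\begin{equation}\label{eq_square}
\nu_d^{-1}G^rP\cong G^{r+2}P\quad\text{for all } r\in\Z.
\end{equation}

(a) The formula for $\nu_d^{-r}\Lambda$ follows from \eqref{eq_square}, since $\Lambda=P\oplus GP$. For $r=1$ it shows that $\Ext^i_\Lambda(D\Lambda,\Lambda)=0$ for $i>d$. It also shows that $\Ext^d_\Lambda(D\Lambda,\Lambda)$ contains $H^0(\Sigma_1)\neq0$. As $\gldim\Lambda$ is finite, it equals $d$.

(b) By \eqref{eq_square} we have $\U(\Lambda)=\add\{G^rP\mid r\in\Z\}$. We compute the orbit algebra of $P$ under $G$. For $r\geq0$, \eqref{eq_adjunction} gives
\begin{equation*}
\Hom(P,G^rP)\cong\Hom(E_{-1},E_{r-1})\cong H^0(\Sigma_r),
\end{equation*}
where a cycle acts by left multiplication. By Proposition \ref{prop_root} (b), the product in the orbit algebra corresponds to the product in $H^0(\Sigma)$.

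The negative part of the orbit algebra vanishes. Indeed, we have $\Hom(GP,P)=\Hom(E_0,E_{-1})=0$. For $r\geq2$, Serre duality and \eqref{eq_square} give
\begin{equation*}
\Hom(G^rP,P)\cong D\Hom(P,G^{r-2}P[d])\cong DH^d(\Sigma_{r-2})=0.
\end{equation*}
So the orbit algebra is $H^0(\Sigma)$, and (b) follows from \eqref{eq_orbit}, \eqref{eq_U_proj} and \eqref{eq_H0}.

(c) By \eqref{eq_cohomology} we have $\dim\Pi(\Lambda)=2\dim\Pi(A_1)\dim\Pi(A_2)$. Now apply (b) and Lemma \ref{lem_orbit}.

(d) Every $\Sigma_j$ occurs in \eqref{eq_cohomology} for some $r$. Hence $v(\Lambda)$ is the least $i>0$ with $H^{-i}(\Sigma)\neq0$. The two tensor factors of $\Sigma$ lie in non-positive degrees and have non-zero $H^0$. So the claim follows from the K\"unneth formula.

(e) By the K\"unneth formula, $H^*(\Sigma_j)$ is concentrated in degree $0$ for $j<2t$. Apply \eqref{eq_cohomology}.
\end{proof}

\section{Classification}

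We now determine the possible values of $v(\Lambda)$ when $\Pi(\Lambda)$ is finite dimensional and self-injective. Section \ref{sec_necessary} gives a restriction, and Section \ref{sec_existence} shows that there is no other.

\subsection{Necessary conditions}\label{sec_necessary}

The following proposition sharpens the criterion of \cite{IO13}, which assumes $v(\Lambda)\geq d-1$. The gain comes from Serre duality, which lets us use each vanishing negative degree twice.

\begin{Prop}\label{prop_threshold}
Let $d\geq2$ and $\gldim\Lambda\leq d$. Assume that $\Pi(\Lambda)$ is finite dimensional and self-injective. If $v(\Lambda)>\lfloor(d-1)/2\rfloor$, then $\Lambda$ is $d$-representation finite.
\end{Prop}

\begin{proof}
Put $\U=\U(\Lambda)$ and $j=\lfloor(d-1)/2\rfloor$. Note that $j+1\leq d-1$ and $2j+1\geq d-1$. By Theorem \ref{thm_IO} (a) and the assumption on $v(\Lambda)$,
\begin{equation}\label{eq_range}
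\Hom(\U,\U[i])=0\quad\text{for } -j\leq i\leq d-1,\ i\neq0.
\end{equation}

Under \eqref{eq_U_proj}, the functor $\Hom(-,D\Lambda)|_\U\cong D\Hom(\Lambda,-)|_\U$ is a finite dimensional injective graded $\Pi(\Lambda)$-module. By assumption it is projective. So there are $U'\in\U$ and a morphism $f\colon U'\to D\Lambda$ such that $\Hom(U,f)$ is bijective for all $U\in\U$. Complete $f$ to a triangle
\begin{equation*}
U'\xrightarrow{\ f\ }D\Lambda\longrightarrow Z\longrightarrow U'[1].
\end{equation*}

For $U\in\U$, consider the maps
\begin{equation*}
f_i\colon\Hom(U,U'[i])\longrightarrow\Hom(U,D\Lambda[i])\cong D\Hom(\Lambda,U[-i]).
\end{equation*}
The map $f_0$ is bijective. By \eqref{eq_range}, both the source and the target of $f_i$ vanish for $0<|i|\leq j$. The source also vanishes for $i=j+1$, and the target also vanishes for $i=-j-1$. The long exact sequence gives
\begin{equation*}
\Hom(\U,Z[i])=0\quad\text{for } -j-1\leq i\leq j.
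\end{equation*}
Hence $Z'=Z[-j-1]$ satisfies $\Hom(\U,Z'[i])=0$ for $0\leq i\leq d-1$. By Theorem \ref{thm_IO} (a) we have $Z'\in\U$, and then the case $i=0$ forces $Z'=0$. Thus $D\Lambda\cong U'\in\U$, and Theorem \ref{thm_IO} (b) applies.
\end{proof}

\subsection{Existence}\label{sec_existence}

Our building blocks are the homogeneous $d$-representation finite algebras of Herschend--Iyama \cite{HI11a}. For $\ell\geq2$, let $H_\ell$ be the path algebra of the quiver of type $\mathbb{A}_{2\ell-1}$ with alternating orientation. This orientation is invariant under the symmetry of the diagram, so each $\tau$-orbit in $\modn H_\ell$ has exactly $\ell$ elements, see \cite{HI11a}. In other words, $\nu_1^{-r}H_\ell$ is a module for $0\leq r<\ell$, and $\nu_1^{-(\ell-1)}H_\ell\cong DH_\ell$.

\begin{Lem}\label{lem_blocks}
Let $m\geq1$ and $A=H_\ell^{\otimes m}$. Then $A$ is $m$-representation finite of global dimension $m$, and $\nu_m^{-r}A$ is a module for $0\leq r<\ell$. Moreover, $v(A)=m$, and $\Pi(A)$ is finite dimensional and self-injective of growth $1$.
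\end{Lem}

\begin{proof}
We have $\gldim A=m$ and $\nu_m^{-r}A\cong(\nu_1^{-r}H_\ell)^{\otimes m}$. This is a module for $0\leq r<\ell$. It is $DA$ for $r=\ell-1$ and $A[m]$ for $r=\ell$. Hence $\Pi(A)$ is finite dimensional and $DA\in\U(A)$. The remaining claims follow from Theorem \ref{thm_IO}, the paragraph after it, and \eqref{eq_v_RF}.
\end{proof}

\begin{Thm}\label{thm_existence}
Let $d\geq3$, $v\geq1$, $c\geq2$ and $t\geq1$ be integers with $c(v+1)\leq d+1$. Then there is a connected algebra $\Lambda$ of global dimension $d$, with acyclic quiver, which has the following properties.
\begin{itemize}
\item[(a)] The algebra $\Pi(\Lambda)$ is finite dimensional and self-injective of complexity $c$.
\item[(b)] We have $v(\Lambda)=v$. In particular, $\Lambda$ is not $d$-representation finite.
\item[(c)] The complex $\nu_d^{-r}\Lambda$ is a module for $0\leq r<t$.
\item[(d)] The algebra $\Lambda$ is not derived equivalent to an $e$-representation finite algebra for any $e\geq1$.
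\end{itemize}
\end{Thm}

\begin{proof}
Put $\ell=2^{c-1}t$ and
\begin{equation*}
m_1=\cdots=m_{c-1}=v,\qquad m_c=d-(c-1)(v+1).
\end{equation*}
Then $m_c\geq v$ and $\sum_{k=1}^c(m_k+1)=d+1$. Define
\begin{equation*}
\Lambda_1=H_\ell^{\otimes m_1},\qquad\Lambda_k=\Lambda_{k-1}*H_\ell^{\otimes m_k}\quad\text{for } 2\leq k\leq c,
\end{equation*}
and let $g_k=\sum_{i=1}^k(m_i+1)-1$. We claim that $\Lambda_k$ is defined and satisfies the following.
\begin{itemize}
\item[$\bullet$] $\gldim\Lambda_k=g_k$ and $v(\Lambda_k)=v$.
\item[$\bullet$] $\Pi(\Lambda_k)$ is finite dimensional and self-injective of growth $k$.
\item[$\bullet$] $\nu_{g_k}^{-r}\Lambda_k$ is a module for $0\leq r<2^{c-k}t$.
\end{itemize}
For $k=1$ this is Lemma \ref{lem_blocks}. Assume that the claim holds for some $k<c$. Since $2\leq 2^{c-k}t\leq\ell$, both $\Lambda_k$ and $H_\ell^{\otimes m_{k+1}}$ satisfy \eqref{eq_assumption}. So their join is defined, and Theorem \ref{thm_join} gives the claim for $k+1$.

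Let $\Lambda=\Lambda_c$. It is connected with acyclic quiver, and it satisfies (a) and (c). We have $v(\Lambda)=v\leq(d-1)/2<d$, so (b) follows from \eqref{eq_v_RF}.

It remains to prove (d). In the last join, $\Sigma_{2r}$ is a direct sum of $2r+1$ complexes, none of which is acyclic. By \eqref{eq_cohomology}, the numbers $\dim\Hom^*(\Lambda,\nu^{-r}\Lambda)$ are unbounded. On the other hand, a connected $e$-representation finite algebra $\Lambda'$ is twisted fractionally Calabi--Yau \cite[Theorem 1.1]{HI11a}. This gives $\nu^a\Lambda'\cong\Lambda'[b]$ for some $a>0$ and $b\in\Z$. Hence $\dim\Hom^*(Y,\nu^{-r}Y')$ is bounded in $r$ for $Y=Y'=\Lambda'$. By d\'evissage, it is bounded for any fixed $Y,Y'\in\Db(\Lambda')$. Therefore $\Db(\Lambda)\not\simeq\Db(\Lambda')$.
\end{proof}

\begin{Thm}\label{thm_classification}
Let $d\geq2$. Consider the algebras $\Lambda$ of global dimension $d$ for which $\Pi(\Lambda)$ is finite dimensional and self-injective.
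\begin{itemize}
\item[(a)] The values taken by $v(\Lambda)$ are exactly $d$ and the integers $v$ with $1\leq v\leq(d-1)/2$.
\item[(b)] Such an algebra is $d$-representation finite if and only if $v(\Lambda)=d$.
\end{itemize}
In particular, all these algebras are $d$-representation finite if and only if $d=2$.
\end{Thm}

\begin{proof}
Proposition \ref{prop_threshold} and \eqref{eq_v_RF} give (b), and they show that no other values occur. The value $d$ occurs by Lemma \ref{lem_blocks}. Each $v$ with $1\leq v\leq(d-1)/2$ occurs by Theorem \ref{thm_existence} with $c=2$.
\end{proof}

\begin{Cor}
For every $d\geq3$, there is a finite dimensional self-injective $(d+1)$-preprojective algebra which is not stably $(d+1)$-Calabi--Yau and has no $e$-cluster tilting module for any $e\geq1$.
\end{Cor}

\begin{proof}
Each of the two properties would force the complexity to be at most one. For the first, see the paragraph after Theorem \ref{thm_IO}. For the second, this is the theorem of Erdmann--Holm \cite{EH08}. Now apply Theorem \ref{thm_existence} with $v=1$ and $c=2$.
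\end{proof}

\begin{Rem}
Taking $t\geq2$ in Theorem \ref{thm_existence}, we get $\Ext^i_\Lambda(D\Lambda,\Lambda)=0$ for $0\leq i<d$. So adding this vanishing to the hypotheses does not repair the converse. Neither does the corresponding vanishing for any fixed number of powers of $\nu_d^{-1}$.
\end{Rem}

\begin{Rem}
All our counterexamples have preprojective algebras of complexity at least two. We do not know whether there is one of complexity one.
\end{Rem}

The smallest case of the construction can be described explicitly.

\begin{Eg}\label{ex_smallest}
Let $H=H_2=\Bbbk(1\to2\leftarrow3)$ and $\Lambda=H*H$, so that $d=3$. The quiver of $B=H\otimes H$ is a $3\times3$ grid with $12$ arrows. The quiver of $\Lambda$ consists of two copies of this grid and $12$ further arrows from one copy to the other, one for each reversed arrow of the grid. The relations come from the relations of degree at most one in $\Pi(H)\otimes\Pi(H)$. Here $\Pi(H)$ is the classical preprojective algebra of type $\mathbb{A}_3$, with the reversed arrows in degree one.

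The algebra $H$ has dimension $5$, and
\begin{equation*}
\nu_1^{-1}H\cong DH,\qquad\nu_1^{-2}H\cong H[1],\qquad\nu_1^{-3}H\cong DH[1].
\end{equation*}
So the non-zero cohomology groups of $\Sigma_0,\ldots,\Sigma_3$ have the following dimensions.
\begin{equation*}
\begin{array}{c|cccc}
 & \Sigma_0&\Sigma_1&\Sigma_2&\Sigma_3\\ \hline
H^0&25&50&25&0\\
H^{-1}&0&0&50&100
\end{array}
\end{equation*}
By \eqref{eq_cohomology}, both $\Lambda$ and $\tau_3^{-1}\Lambda$ have dimension $100$, and $\tau_3^{-2}\Lambda=0$. We also get $\Hom_\Lambda(D\Lambda,\Lambda)=0$, so no non-zero projective module is injective. The algebra $\Pi(\Lambda)$ is self-injective of dimension $200$, and Proposition \ref{prop_bijection} gives
\begin{equation*}
\tau_3^{-1}\Lambda\cong D\Lambda\quad\text{and}\quad\tau_3D\Lambda\cong\Lambda.
\end{equation*}
However,
\begin{equation*}
\dim\Ext^2_\Lambda(D\Lambda,\Lambda)=\dim H^{-1}(\nu_3^{-1}\Lambda)=200.
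\end{equation*}
Thus $\Lambda\oplus D\Lambda$ is not $3$-rigid, and $\Lambda$ has no $3$-cluster tilting module.
\end{Eg}

\end{document}
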